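\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cD{\mathcal D}
\def\cF{\mathcal F}\def\cG{\mathcal G}\def\cK{\mathcal K}\def\cM{\mathcal M}
\def\cP{\mathcal P}\def\cQ{\mathcal Q}\def\cS{\mathcal S}\def\cW{\mathcal W}
\def\cZ{\mathcal Z}
\def\emp{\square}\def\full{\blacksquare}

\title{Critical droplets and gates for Kawasaki dynamics\\
with weakly anisotropic interactions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study nucleation for the two-dimensional lattice gas under Kawasaki dynamics in a
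finite box with open boundary and weakly anisotropic interactions. We give a short,
self-contained proof of the gate theorem of Baldassarri and Nardi: every optimal path
from the empty to the full box crosses a configuration made of a rectangle, four bars
and a free particle. The proof also computes the energy barrier, replacing the analysis
of Nardi, Olivieri and Scoppola by a count of horizontal and vertical runs. The side
lengths in the original statement need a correction for some parameters, and we prove
the theorem with the right lengths in the whole regime. We then show that both
inclusions in the published formula for the union of the minimal gates are false. For
generic parameters we prove inner and outer bounds for this union, but we do not
determine it exactly.

\medskip
\noindent{\it AMS} 2020 {\it subject classifications.} 60J10; 60K35; 82C20; 82C26.
\end{abstract}

\tableofcontents

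\section{Introduction}

{\bf Background.} A supersaturated gas does not condense until a fluctuation produces a
droplet large enough to grow. In a lattice model at low temperature this event is
governed by the energy landscape. The system goes from the metastable to the stable
state along an {\it optimal path}, one whose highest energy is as low as possible. The
highest points of these paths are the {\it saddles}, and a set of saddles that no optimal
path avoids is a {\it gate}. Gates give a precise meaning to the notion of critical
droplet.

\medskip\noindent
{\bf Anisotropic lattice gas.} Particles hop in a finite box and enter or leave through
its boundary. Each particle costs an energy $\Delta$, while horizontal and vertical
neighbors gain $U_1$ and $U_2$. We assume that $\varepsilon:=U_1+U_2-\Delta$ is positive
and small, and that the anisotropy is weak: $U_2<U_1<2U_2-2\varepsilon$.

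\medskip\noindent
{\bf Goals.} Baldassarri and Nardi state two main theorems on gates in this regime. The
first, \cite[Theorem 4.11]{BN}, says that an explicit set $\cC^*_{wa}$ of critical
droplets is a gate. Our main goal is to prove it from first principles
(Theorem \ref{main}). As printed, it is true exactly when $U_1/\varepsilon$ has a smaller
fractional part than $U_2/\varepsilon$. For the other parameters a different rectangle
has to be used, and our proof covers all cases together.

The proof in \cite{BN} starts from the larger gate of \cite{NOS} and then examines the
moves available to a time-reversed path. We use neither step. Two observations take
their place.
\begin{itemize}
\item We separate the empty box from the full one by a set $\cB$ defined through three
inequalities, in which free and bound particles are counted alike. A move that leaves
$\cB$ must produce a disconnected configuration. An elementary inequality for
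disconnected configurations then gives the barrier together with its equality case
(Proposition \ref{exit}).
\item Motions along the border of a protocritical droplet act on a sequence of integers
by exchanging neighboring entries that differ by one. An entry $\ge2$ can therefore
never pass a $0$, and this forces the shape with four bars (Proposition \ref{geo}).
\end{itemize}

The second theorem, \cite[Theorem 4.12]{BN}, lists the union $\cG$ of all minimal gates.
This statement is false. The list contains saddles that are not in $\cG$, and it omits
elements of $\cG$ even far from the boundary. Theorem \ref{minimal} gives the
counterexamples and proves two bounds that remain true for generic parameters. We do not
obtain an exact formula for $\cG$, and we do not revisit the results of \cite{BN} on the
prefactor or on the model in large volume.

\medskip\noindent
{\bf Literature.} The isotropic model was introduced in \cite{HOS}. Its protocritical
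droplets were described as rectangles with four bars in \cite{BHN}, where one also finds
the sliding of bars and the dead-end formed by a rectangle and a dimer. The work closest
to ours, besides \cite{BN}, is \cite{NOS}. We take from it the critical rectangle, the
move that turns a column into a row, and the plan of matching a reference path with a
lower bound on the boundary of a set of configurations. The set used there is defined
through the clusterized part of a configuration, and its exits are found by a long case
analysis. Our set and our treatment of its exits are different. For strong anisotropy
see \cite{BN1,BN3}.

\medskip\noindent
{\bf State of the art.} Gates belong to the pathwise approach to metastability
\cite{OV}, and they are also an input of the potential-theoretic approach \cite{BH}.
Minimal gates and essential saddles were studied in general in \cite{MNOS}. None of the
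results cited here is assumed in our proofs.

\medskip\noindent
{\bf Outline.} Sections \ref{smodel} and \ref{sindep} contain the definitions and
Section \ref{sresults} the results. Section \ref{stools} develops the tools. The gate
theorem is proved in Section \ref{sgate}. Section \ref{smin}, which is not needed for
it, deals with minimal gates.

\section{Definition of the model}\label{smodel}

\subsection{The model with open boundary conditions}
Let $\Lambda=\{0,\dots,L\}^2$ and $\Lambda_0=\{1,\dots,L-1\}^2$. We call
$\Lambda\setminus\Lambda_0$ the {\it ring}. A configuration is the set
$\eta\subseteq\Lambda$ of its occupied sites, and $\eta+z$ stands for $\eta\cup\{z\}$
with $z\notin\eta$. A {\it bond} of $\eta$ is a pair of nearest neighbors in
$\eta\cap\Lambda_0$. The energy is
\[
H(\eta)=\Delta|\eta|-U_1\,\#\{\text{horizontal bonds}\}-U_2\,\#\{\text{vertical bonds}\}.
\]
We write $\emp=\emptyset$ and $\full=\Lambda_0$. We assume $0<\varepsilon\le U_2/10$.
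Dividing $H$ by $\varepsilon$ does not affect optimal paths or gates, so from now on
\begin{equation}\label{regime}
\varepsilon=1,\qquad \Delta=U_1+U_2-1,\qquad 10\le U_2<U_1<2U_2-2 .
\end{equation}
As in \cite{BN}, $L$ is sufficiently large in terms of these parameters.

\subsection{Local Kawasaki dynamics}
A {\it move} is a {\it hop} of a particle to a vacant neighboring site of $\Lambda$, or
the {\it creation} or {\it annihilation} of a particle in the ring. Configurations that
differ by one move are {\it neighbors}; this relation is symmetric. The dynamics is the
Metropolis chain for $H$ with these moves.

\section{Model-independent definitions and results}\label{sindep}

{\bf 1. Paths and communication height.} A {\it path} is a finite sequence of
configurations, each a neighbor of the previous one. Its {\it height} is the largest
energy along it. The least height of a path from $\eta$ to $\eta'$ is $\Phi(\eta,\eta')$.

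\medskip\noindent
{\bf 2. Optimal paths, saddles and gates.} A path $\omega$ from $\emp$ to $\full$ is
{\it optimal} if its height is $\Phi(\emp,\full)$. Let $S(\omega)$ be the set of its
configurations of that energy. The set $\cS$ of {\it saddles} is the union of the
$S(\omega)$ over all optimal paths. A {\it gate} is a subset of $\cS$ that meets every
optimal path. We denote by $\cG$ the union of the gates that are minimal under inclusion.

The next lemma is a form of \cite[Theorem 5.1]{MNOS}. It is used only in
Section \ref{smin}.

\begin{lemma}\label{crit}
A saddle $\xi$ is in $\cG$ if and only if there is an optimal path $\omega$ such that
every optimal path $\omega'$ with $S(\omega')\subseteq S(\omega)$ visits $\xi$.
\end{lemma}
\begin{proof}
Given such a path, $(\cS\setminus S(\omega))\cup\{\xi\}$ is a gate. A minimal gate inside
it meets $\omega$, so it contains $\xi$. Conversely, if $\xi$ lies in a minimal gate
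$\cW$, take for $\omega$ an optimal path that avoids $\cW\setminus\{\xi\}$.
\end{proof}

\section{Main results: the gates for the local model}\label{sresults}

\subsection{Geometric definitions}

{\bf 1. Runs and projections.} A particle is {\it free} if it has no bond. A
configuration is {\it connected} if its bonds connect all its particles. A
{\it horizontal run} is a maximal set of particles connected by horizontal bonds, possibly
a single particle. {\it Vertical runs} are defined likewise. Let $c(\eta)$ and $r(\eta)$
be the numbers of vertical and horizontal runs, and let $s=c+r$. There are $|\eta|-r$
horizontal bonds and $|\eta|-c$ vertical bonds, so
\begin{equation}\label{runs}
H(\eta)=U_2\,c(\eta)+U_1\,r(\eta)-|\eta| .
\end{equation}
Let $w(\eta)$ and $h(\eta)$ be the numbers of columns and rows that contain a particle,
free or not. Then
\[
w\le c,\qquad h\le r,\qquad |\eta|\le wh .
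\]
We call $\eta$ {\it column-convex} if $c=w$, {\it row-convex} if $r=h$, and
{\it monotone} if it is connected and has both properties.

\medskip\noindent
{\bf 2. Rectangles.} $R(k,l)$ denotes any rectangle in $\Lambda_0$ with $k$ columns and
$l$ rows. As a configuration it has energy
\begin{equation}\label{rect}
E(k,l):=U_2k+U_1l-kl=U_1U_2-(k-U_1)(l-U_2).
\end{equation}
The {\it core} of a rectangle is what remains after its four sides are deleted. The
{\it box} of a connected configuration is its circumscribed rectangle.

\subsection{Gate for weakly anisotropic interactions}

Let $\theta_i$ be the fractional part of $U_i$, and put
\[
a=\lfloor U_1\rfloor+1,\qquad b=\lfloor U_2\rfloor+1,\qquad s^*=a+b-1 .
\]
The numbers $a,b$ are the lengths $l_1^*,l_2^*$ of \cite{BN}. Let $E^*$ be the minimum of
$E(k,l)$ over the integers with $k+l=s^*$, and call a minimizer $(p,q)$ a
{\it critical pair}. Since $E(a-1+j,b-j)=U_1U_2+(j-\theta_1)(j-1+\theta_2)$, the critical
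pairs are
\begin{equation}\label{pairs}
(a-1,b)\ \text{ if }\theta_1\le\theta_2,\qquad (a,b-1)\ \text{ if }\theta_1\ge\theta_2 .
\end{equation}
Moreover $E^*\ge U_1U_2$, strictly if $\theta_1\theta_2>0$. Every critical pair has
$p\ge q$, because $E(q,p)-E(p,q)=(U_1-U_2)(p-q)$. Set
\[
\Gamma:=E^*+\Delta+U_2-1=E^*+U_1+2U_2-2 .
\]

\begin{definition}
Let $\cQ(p,q)$ be the set of configurations made of a rectangle $R(p,q)$ and one particle
bonded to a vertical side. Let $\cD(p,q)$ be the set of configurations $\sigma$ that can
be reached by hops from some $\eta\in\cQ(p,q)$, along a path of height at most
$H(\eta)+U_1$, and satisfy $H(\sigma)=H(\eta)$. Let
\[
\cC^*(p,q)=\{\sigma+z:\ \sigma\in\cD(p,q),\ z\text{ free}\}.
\]
We write $\cQ,\cD,\cC^*$ for the unions of these sets over the critical pairs. An element
of $\cC^*$ with $z$ in the ring is called an {\it entrance}.
\end{definition}

The energy equals $\Gamma-\Delta$ on $\cD$ and $\Gamma$ on $\cC^*$. The set $\cC^*_{wa}$
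of \cite{BN} is $\cC^*(a-1,b)$.

\begin{theorem}[Gate for weakly anisotropic interactions]\label{main}
Assume \eqref{regime}.
\begin{itemize}
\item[(i)] $\Phi(\emp,\full)=\Gamma$, and $\cC^*$ is a gate. More precisely, every
optimal path visits $\cQ$ and later moves from $\cD$ to an entrance.
\item[(ii)] For a critical pair, $\cD(p,q)$ consists of the monotone configurations with
$pq+1$ particles that have a $(p+1)\times q$ box and contain its core.
\item[(iii)] If $\theta_1<\theta_2$, then $\cC^*_{wa}=\cC^*$ is a gate. Otherwise
$\cC^*_{wa}$ is not a gate.
\end{itemize}
\end{theorem}

The proof is in Section \ref{sgate}. As an example for (iii), when $U_1=150.75$ and
$U_2=100.25$ the elements of $\cC^*_{wa}$ have energy $\Gamma+\frac12$.

\subsection{Union of the minimal gates}

We say that a rectangle is {\it interior} if it is not adjacent to the ring.

\begin{theorem}[Bounds on the union of the minimal gates]\label{minimal}
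Assume also that $\theta_1,\theta_2$ are nonzero and distinct, and let $(p,q)$ be the
critical pair.
\begin{itemize}
\item[(i)] Let $\sigma+z\in\cC^*$, with the box of $\sigma$ interior. Then
$\sigma+z\in\cG$ if and only if $z$ is not a corner of $\Lambda$.
\item[(ii)] Every interior $(p+1)\times(q+1)$ rectangle is the box of a connected element
of $\cG$ that has at least two particles in its top row and at least two in its bottom
row.
\item[(iii)] Suppose $p\ne2q-3$, as is the case when $U_1\le2U_2-6$. Then every
$\xi\in\cG$ has $pq+2$ particles and $(c,r)=(p+2,q+1)$. Either $\xi$ is a monotone
configuration with box $(p+1)\times q$ plus a free particle, or $\xi$ is connected with
box $(p+2)\times q$ or $(p+1)\times(q+1)$.
\end{itemize}
\end{theorem}

The proof is in Section \ref{smin}.

\begin{remark}
Let $0<\theta_1<\theta_2$, so that the side lengths in \cite{BN} are the right ones. The
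list in \cite[Theorem 4.12]{BN} contains all of $\cC^*$, which contradicts (i). This is
only a boundary effect, but (ii) is not. The only connected configurations in that list
with box $(p+1)\times(q+1)$ are those of the sets $\mathcal N_1^\alpha$, and they have a
single particle in the top or the bottom row. Hence both inclusions fail. Our argument
for the corners of $\Lambda$ applies unchanged to the isotropic list in
\cite[Theorem 4.8]{BN}.
\end{remark}

\section{Useful model-dependent tools}\label{stools}

Throughout this section $(p,q)$ is a critical pair.

\subsection{Two lemmas on runs}

\begin{lemma}\label{split}
Suppose that $\eta$ splits into two nonempty parts with no bond between them, and let
$c_i,r_i$ be their numbers of runs. Then
\begin{equation}\label{defect}
|\eta|\le c_1r_1+c_2r_2=(c-1)(r-1)+1-\big[(c_1-1)(r_2-1)+(c_2-1)(r_1-1)\big].
\end{equation}
In particular $|\eta|\le(c-1)(r-1)+1$. If no column meets both parts, then also
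$|\eta|\le(w-1)(r-1)+1$.
\end{lemma}
\begin{proof}
Part $i$ has at most $w_ir_i\le c_ir_i$ particles. We have $c=c_1+c_2$ and $r=r_1+r_2$,
and in the last case $w=w_1+w_2$.
\end{proof}

Note that a part with exactly $c_ir_i$ particles is a rectangle: it is the product of its
projections, and each of its rows and columns is one run.

\begin{lemma}\label{hop}
Let $\eta$ be connected and let $\eta'$ be obtained from it by a hop.
\begin{itemize}
\item[(i)] $w(\eta')\ge w(\eta)$ and $h(\eta')\ge h(\eta)$.
\item[(ii)] If $\eta$ is column-convex and the hop is vertical, then
$r(\eta')\ge r(\eta)$. Also $c(\eta')=c(\eta)+1$, unless the particle is alone in its
column. The same holds with rows and columns exchanged.
\end{itemize}
\end{lemma}
\begin{proof}
Let the hop go from $u$ to $v$. If $w$ decreases, then $u$ is alone in its column and the
adjacent column of $v$ meets $\eta$. As $v$ is vacant, no bond joins these columns, which
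contradicts connectedness. Rows are treated in the same way.

For (ii), say $v=u+e_2$. Then $u$ is the top of its column, which gives the claim on $c$.
Suppose $v\pm e_1\in\eta$. Its column is an interval and is bonded to the column of $u$,
so it contains $u\pm e_1$. Thus the hop gains no horizontal bond.
\end{proof}

\subsection{The reference path}

\begin{lemma}\label{fill}
Let $\eta\subseteq\Lambda_0$ be monotone with box $R$, and let $v$ be vacant. Then
$\Phi(\eta,\eta+v)\le H(\eta)+\Delta$. If $v\in R$ is adjacent to $\eta$, then
$\Phi(\eta+v,R)<H(\eta)+\Delta$. In particular $\Phi(\eta,R)\le H(\eta)+\Delta$.
\end{lemma}
\begin{proof}
A particle can be brought from the ring to $v$ along the row of $v$, from one of the two
sides. This proves the first claim. For the second, say that $v$ lies just above a
particle. The row of $v$ and the row below meet $\eta$ in overlapping intervals. So the
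new particle can slide on the lower interval, keeping a bond, until it touches the upper
one. The result is monotone, with box $R$ and energy $H(\eta)-1$. Now iterate.
\end{proof}

\begin{lemma}\label{ops}
The following changes can be made on any side where $\Lambda_0$ leaves room, at height at
most the value shown:
\[
\begin{array}{ll}
R(k,l)\to R(k+1,l): & \Gamma+E(k,l)-E^*,\\
R(k,l)\to R(k,l+1): & \Gamma+E(k,l)-E^*+U_1-U_2,\\
R(k,l)\to R(k-1,l+1),\ \text{for } k\ge l+2:\quad & E(k,l)+2U_1-1 .
\end{array}
\]
\end{lemma}
\begin{proof}
For the first two, attach one particle and apply Lemma \ref{fill}. For the third, start
from $[1,k]\times[1,l]$ and attach a particle at $(k-1,l+1)$, reaching energy
$E(k,l)+U_1-1$. Then repeat $l$ times: shift the content of column $k$ up by one, and
then the content of row $l+1$ left by one. In a shift the particles hop one at a time,
the front one first. At most one row or column is broken at any moment, into two runs,
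so the energy is at most $E(k,l)+2U_1-1$. The result is monotone, with box
$(k-1)\times(l+1)$ and energy $E(k,l)+U_1-U_2-1$. Conclude by Lemma \ref{fill}.
\end{proof}

\begin{proposition}\label{ref}
For all positions of the rectangles, $\Phi(\emp,R(p,q))\le\Gamma$ and
$\Phi(R(p+1,q),\full)<\Gamma$. The first inequality is strict if $\theta_1\theta_2>0$.
Moreover $\Phi(\emp,\full)\le\Gamma$.
\end{proposition}
\begin{proof}
Build $R(1,b-1)$ particle by particle, at height at most $E(1,b-1)+\Delta<\Gamma$. Then
follow
\begin{multline*}
R(1,b-1)\to R(2,b-1)\to\dots\to R(p+1,b-1)\to R(p,b)\\
\to R(p+1,b)\to\dots\to R(L-1,b)\to R(L-1,b+1)\to\dots\to\full .
\end{multline*}
In both cases of \eqref{pairs} we have $p\ge b$ and $E(p+1,b-1)\le E^*+\theta_2$. So the
step to $R(p,b)$ has height less than $E^*+2U_1$, which is less than $\Gamma$ by
\eqref{regime}.

The step $R(p,q)\to R(p+1,q)$ occurs once and has height at most $\Gamma$. Before it,
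columns are added only to rectangles $R(k,b-1)$ with $k\le a-1$, and these have
$E\le U_1U_2\le E^*$ by \eqref{rect}. After it, they are added only to rectangles
$R(k,b)$ with $k\ge a$, which have $E<U_1U_2$. The last rows are added below $\Gamma$
when $L$ is large, again by \eqref{rect}. Since we may choose the sides at each step, the
path can be led through any given position of $R(p,q)$ or of $R(p+1,q)$.
\end{proof}

\subsection{Geometric description of the protocritical droplets}

For a rectangle $R=R(p+1,q)$ let
\[
\cF(R)=\{\eta\subseteq R:\ |\eta|=pq+1,\ H(\eta)\le\Gamma\}.
\]
An element of $\cF(R)$ leaves only $q-1$ sites of $R$ vacant. It therefore has a full row
and a full column, and \eqref{runs} reads
\begin{equation}\label{inF}
H=\Gamma-\Delta+U_2(c-p-1)+U_1(r-q),\qquad c\ge w=p+1,\quad r\ge h=q .
\end{equation}
As $U_1+U_2>\Delta$, it is row-convex or column-convex, and hence connected. Also
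$r\le q+1$. It is monotone if and only if $H\le\Gamma-\Delta$.

\begin{lemma}\label{F}
\begin{itemize}
\item[(i)] If $\zeta\subseteq R$, $|\zeta|=pq$ and $H(\zeta)<E^*+U_2$, then $\zeta$ is a
rectangle $R(p,q)$.
\item[(ii)] A hop that leaves $\cF(R)$ at height at most $\Gamma$ starts in $\cQ(p,q)$
and produces a rectangle $R(p,q)$ plus a free particle.
\item[(iii)] Within $\cF(R)$, a vertical hop joins two row-convex configurations, and a
horizontal hop joins two column-convex ones.
\end{itemize}
\end{lemma}
\begin{proof}
(i) There are $q$ vacancies, so $\zeta$ meets every row. If it met every column, we would
have $H(\zeta)\ge E^*+U_2$. So the vacancies form a column. This is the first or the last
one, since otherwise $r=2q$.

(ii) The particle leaves $R$ and so becomes free. The other particles have energy at most
$\Gamma-\Delta<E^*+U_2$, and (i) applies.

(iii) Suppose that a vertical hop starts from $\eta$ with $r(\eta)>q$. Then $\eta$ is
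column-convex. By Lemma \ref{hop}(ii) the result also has $r>q$, so it is column-convex
too, and the particle is alone in its column. That column then contains all the
vacancies, so $r(\eta)\in\{q,2q-1\}$. This contradicts $r(\eta)=q+1$. For a horizontal
hop the same reasoning gives a particle alone in its row, which needs $p>q-1$ vacancies.
Since hops are reversible, the conclusion holds at both ends.
\end{proof}

\begin{proposition}\label{geo}
A monotone $\sigma\in\cF(R)$ is joined to $\cQ(p,q)$ by a path in $\cF(R)$ if and only if
it contains the core of $R$. As $R$ varies, these configurations form the set $\cD(p,q)$.
\end{proposition}
\begin{proof}
{\bf Step 1: the core is preserved.} Elements of $\cQ(p,q)$ contain the core. Cut a path
from $\cQ(p,q)$ to $\sigma$ into maximal stretches of vertical hops and of horizontal
hops. By Lemma \ref{F}(iii) the endpoints of each stretch are monotone. We show that if
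a vertical stretch starts with a full core, then it ends with a full core. Horizontal
stretches are symmetric.

Along the stretch the rows are intervals, and any two of them overlap. Let $d_i$ be the
number of vacancies at the left end of row $i$. A hop of a right endpoint does not change
$(d_1,\dots,d_q)$. A hop of a left endpoint exchanges two adjacent entries that differ by
one. Hence an entry $\ge2$ never passes a $0$, and some entry is $0$.

At the start only $d_1$ and $d_q$ can be $\ge2$. So at all times there is at most one
entry $\ge2$ before the first $0$, at most one after the last $0$, and no other. At the
end the columns are intervals as well, so the sequence is first nonincreasing and then
nondecreasing. Therefore $d_2,\dots,d_{q-1}\le1$. The same holds at the right ends of the
rows, and the core is full.

\smallskip
{\bf Step 2: all such configurations are reached.} Let $\sigma$ be monotone and contain
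the core. Each side of $R$ meets $\sigma$ in a nonempty interval, its {\it bar}. The
vacancies thus form four {\it hooks}. A hook is either empty, or it consists of a corner
of $R$ and two possibly empty arms along the sides.

Take a vacancy at the tip of an arm, or a vacant corner without arms. Shifting an adjacent
bar by one step into it sends this vacancy along that side to the next hook. Only that
side is broken during the shift, so the height is at most $H(\sigma)+U_1<\Gamma$. The
result is again monotone with a full core.

Number the corners $C_0,C_1,C_2,C_3,C_4=C_0$ counterclockwise from the south-east one. For
$i=1,2,3$ in turn, empty the hook at $C_i$ as follows. Send to $C_{i+1}$ the arm pointing
to $C_{i+1}$. Then send the remaining vacancies, one at a time, to $C_0$ through the
already empty hooks at $C_{i-1},\dots,C_1$. Finally, send the horizontal arm of $C_0$
through $C_3,C_2,C_1$ back to $C_0$. All vacancies now lie in the east column, so we have
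reached $\cQ(p,q)$. This proves the equivalence, and also that $\sigma\in\cD(p,q)$.

\smallskip
{\bf Step 3: $\cD(p,q)$ contains nothing else.} The paths that define $\cD(p,q)$ have
height at most $E^*+\Delta$. By \eqref{runs} this means
\begin{equation}\label{cap}
U_2(c-p-1)+U_1(r-q-1)\le0 .
\end{equation}
We claim that they stay in three classes: (a) the sets $\cF(R)$; (b) rectangles $R(p,q)$
plus a free particle; (c) connected configurations with box $p\times(q+1)$.

By Lemma \ref{F}(ii), a set $\cF(R)$ is left or entered only at $\cQ(p,q)$, through class
(b). In class (b) there is equality in \eqref{cap}. A particle of the rectangle would lose
a bond of each kind and gain at most one bond, so only the free particle can hop, and the
result is in (a), (b) or (c). From class (c), Lemma \ref{hop}(i) shows that a connected
result is again in (c), and that a disconnected one has $c\ge p$ and $r\ge q+1$. In the
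latter case \eqref{cap} and Lemma \ref{split} force $(c,r)=(p+1,q+1)$, equality in
\eqref{defect}, and a vanishing bracket. So one part is a single particle and the other is
a rectangle, which is class (b). This proves the claim.

In classes (b) and (c) the energy is at least $E^*+U_1-1>\Gamma-\Delta$. Hence an element
of $\cD(p,q)$ is a monotone element of some $\cF(R)$, joined to $\cQ(p,q)$ inside
$\cF(R)$.
\end{proof}

\section{Proof of the main Theorem \ref{main}}\label{sgate}

\subsection{Main Proposition}

Let $\cB$ be the set of configurations $\eta$ for which there are integers $k,l\ge0$ with
$k+l=s^*$ and
\begin{equation}\label{B}
w(\eta)\le k+1,\qquad h(\eta)\le l+1,\qquad |\eta|\le kl+1 .
\end{equation}
Subsets of elements of $\cB$ are in $\cB$. We need two more properties.
\begin{itemize}
\item[(B1)] A disconnected configuration with $s\le s^*+2$ is in $\cB$. Indeed, choose
$k\ge c-1$ and $l\ge r-1$, and use Lemma \ref{split}.
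\item[(B2)] If $(p,q)$ is critical, $w(\eta)\ge p+1$ and $|\eta|\ge pq+2$, then
$\eta\notin\cB$. Indeed, $k\ge p\ge s^*/2$ implies $kl\le pq$.
\end{itemize}
In particular $\emp\in\cB$ and $\full\notin\cB$.

\begin{proposition}\label{exit}
Let $\eta\in\cB$ and $\eta'\notin\cB$ be neighbors. Then $H(\eta')\ge\Gamma$. In case of
equality the move is a creation, and $\eta$ is a monotone element of $\cF(R)$ for some
critical pair and some $R=R(p+1,q)$.
\end{proposition}

We prove this in Section \ref{sexit}, after deducing the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Part (ii) is contained in Proposition \ref{geo}. Propositions \ref{ref} and \ref{exit}
give $\Phi(\emp,\full)=\Gamma$.

Let $\omega$ be optimal, and let $\omega_t\to\omega_{t+1}$ be its first exit from $\cB$.
By Proposition \ref{exit} this move is a creation, and $\omega_t$ is a monotone element
of some $\cF(R)$. Let $i$ be the least index with $\omega_i,\dots,\omega_t\in\cF(R)$.
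Consider the move from $\omega_i$ back to $\omega_{i-1}\in\cB$. It is not an annihilation,
as the ring is empty. It is not a creation, by (B2). So it is a hop, and
$\omega_i\in\cQ$ by Lemma \ref{F}(ii). Proposition \ref{geo} now gives $\omega_t\in\cD$,
so $\omega_{t+1}$ is an entrance.

By Proposition \ref{ref}, Lemma \ref{fill} and the definition of $\cD$, each element of
$\cC^*$ can be reached from $\emp$ at height $\Gamma$. Going there and back, and then
following an optimal path, shows that it is a saddle. This proves (i).

The first claim in (iii) follows from \eqref{pairs}. If $\theta_1>\theta_2$, then
$H>\Gamma$ on $\cC^*_{wa}$. If $\theta_1=\theta_2$, use the reference path of the pair
$(a,b-1)$. It stays within $b-1$ rows until it reaches $R(a+1,b-1)$, and below $\Gamma$
afterwards. So it is optimal and avoids $\cC^*_{wa}$.
\end{proof}

\subsection{Proof of Proposition \ref{exit}}\label{sexit}

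\begin{lemma}\label{key}
Let $\eta\in\cB$, and let $\zeta\subseteq\eta$ satisfy $s(\zeta)=s^*+j$ with $j\ge1$.
\begin{itemize}
\item[(i)] If $\zeta\ne\eta$, then $H(\zeta)\ge E^*+jU_2$.
\item[(ii)] If $\zeta=\eta$, then $H(\eta)\ge E^*+U_2-1$. Equality implies that $\eta$ is
a monotone element of some $\cF(R)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $w,h,c,r$ refer to $\zeta$. We choose $k\le c$ and $l\le r$ with $k+l=s^*$ as follows.
If $w+h\le s^*$, take any such pair with $k\ge w$ and $l\ge h$; then $|\zeta|\le kl$. If
$w+h>s^*$, take the pair given by \eqref{B} for $\eta$. Since $w\le k+1$ and $h\le l+1$,
this pair satisfies $k\le w$ and $l\le h$. By \eqref{runs},
\[
H(\zeta)=E(k,l)+U_2(c-k)+U_1(r-l)+(kl-|\zeta|)\ \ge\ E^*+jU_2+(kl-|\zeta|).
\]
The last term is nonnegative, except that it may be $-1$ when $\zeta=\eta$ and $w+h>s^*$.
This gives both inequalities.

Equality in (ii) requires that $(k,l)$ is a critical pair $(p,q)$, that $(c,r)=(p+1,q)$
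and $|\eta|=pq+1$, and that $w+h>s^*$. Thus $w=c$ and $h=r$. Finally $\eta$ is connected,
by Lemma \ref{split}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exit}]
The move is not an annihilation, and $\eta\neq\emp$. If it is a creation, then $\eta'$ is
disconnected. If it is a hop, then it increases $w$ or $h$, so $\eta'$ is disconnected by
Lemma \ref{hop}(i) applied to the reverse hop. In both cases (B1) gives
\[
s(\eta')\ge s^*+3 .
\]
For a creation we get $s(\eta)\ge s^*+1$ and $H(\eta')=H(\eta)+\Delta$, and
Lemma \ref{key}(ii) gives the claim.

It remains to show that $H(\eta')>\Gamma$ for a hop from $u$ to $v$. Write $\eta=\zeta+u$
and $\eta'=\zeta+v$. Consider the two lattice lines through $u$ and $v$ perpendicular to
the hop. As a projection increases, $\zeta$ meets the first line and misses the second.
So $v$ has at most one bond, parallel to the hop.

\smallskip
{\bf Case 1: $v$ is free.} Then $s(\zeta)\ge s^*+1$, and Lemma \ref{key}(i) gives
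$H(\eta')=H(\zeta)+\Delta\ge\Gamma+1$.

\smallskip
{\bf Case 2: $v$ has one bond.} Then $s(\zeta)\ge s^*+2$, and the empty line through $v$
cuts $\zeta$ into two nonempty parts. Also $H(\eta')\ge H(\zeta)+U_2-1$, with equality only
for a horizontal hop. If $s(\zeta)\ge s^*+3$, then Lemma \ref{key}(i) and \eqref{regime}
give $H(\zeta)\ge E^*+3U_2>E^*+\Delta$, and we are done. If $s(\zeta)=s^*+2$, then
Lemma \ref{split} gives, with $c,r$ referring to $\zeta$,
\[
H(\zeta)\ge E(c-1,r-1)+\Delta\ge E^*+\Delta ,
\]
so $H(\eta')\ge\Gamma$. Equality would require a horizontal hop, a critical pair
$(c-1,r-1)=(p,q)$, and $|\zeta|=pq+1$. The last claim of Lemma \ref{split} would then give
$w(\zeta)\ge p+1$. Since $|\eta|=pq+2$, this contradicts (B2).
\end{proof}

\section{Proof of Theorem \ref{minimal}}\label{smin}

Let $\cM=\{\eta:\Phi(\emp,\eta)<\Gamma\}$ and $\cA=\{\eta:\Phi(\eta,\full)<\Gamma\}$.
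Proposition \ref{ref} and Lemma \ref{fill} give $\cD\subseteq\cM$, and
\begin{equation}\label{good}
\sigma+v\in\cA\quad\text{if $\sigma\in\cF(R)$ is monotone and $v\in R\setminus\sigma$ is
adjacent to $\sigma$.}
\end{equation}

\begin{lemma}\label{trap}
Let $\omega$ be an optimal path that contains a single entrance $\sigma+z_0$, and let
$\xi\in S(\omega)$. Let $\cZ$ be a set containing $\sigma+z_0$ but not $\full$. Suppose
that every neighbor of an element of $\cZ$ that lies in $S(\omega)$, or has energy less
than $\Gamma$, belongs to $\cZ\cup\{\sigma,\xi\}$. Then $\xi\in\cG$.
\end{lemma}
\begin{proof}
By Theorem \ref{main}, an optimal path $\omega'$ with $S(\omega')\subseteq S(\omega)$
visits $\sigma+z_0$. After the last such visit it avoids $\sigma\in\cM$, since from $\cM$
it would need another entrance. So it leaves $\cZ$ through $\xi$. Apply Lemma \ref{crit}.
\end{proof}

\subsection{Proof of (i)}

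Let $z$ be a corner of $\Lambda$. A neighbor of $\sigma+z$ with energy at most $\Gamma$ is
$\sigma$, or $\sigma+z'$ with $z'$ in the ring, or $\sigma'+z$ with $\sigma'$ a neighbor
of $\sigma$ and $H(\sigma')\le H(\sigma)$. By annihilating the particle in the ring, each
of these is joined to $\sigma$ without further saddles. So every visit to $\sigma+z$ can
be bypassed, and $\sigma+z\notin\cG$ by Lemma \ref{crit}.

Now let $z$ be any other free position, and let $R$ be the box of $\sigma$. The following
argument does not distinguish the four directions. We may thus assume that $z$ is in the
top side of the ring, or in a row of $\Lambda_0$ above $R$, or is a top corner of $R$.

Let $\omega$ run in $\cM$ to $\sigma$, create a particle, and move it straight down
through sites $z_0,\dots,z_j=z$. Then move the particle within $\Lambda_0$, never higher
than $z$, to a vacancy of $R$ adjacent to $\sigma$. If $z\notin R$ it can walk around $R$
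to do so, and if $z\in R$ one step down suffices. Finish in $\cA$, by \eqref{good}.

If $j=0$, Theorem \ref{main} and Lemma \ref{crit} give the claim. Otherwise let
$\cZ=\{\sigma+z_i:i<j\}$. These sites $z_i$ are at distance at least $3$ from $\sigma$, so
by Lemma \ref{hop}(i) no hop lowers the energy. The only later position of the particle
adjacent to one of them is $z$. Hence Lemma \ref{trap} applies with $\xi=\sigma+z$. \qed

\subsection{Proof of (ii)}

Choose coordinates in which the rectangle is $[1,p+1]\times[1,q+1]$, and let
\[
\sigma=\{(1,2),(1,3)\}\ \cup\ \big([2,p]\times[1,q]\big)\ \cup\
\big(\{p+1\}\times[2,q]\big)\ \in\ \cD .
\]
Let $\omega$ run in $\cM$ to $\sigma$ and continue as follows.
\begin{enumerate}
\item Create a particle and bring it straight down to $(p,q+1)$. The energy is now
$\Gamma-U_2$.
\item Shift the east bar up by one.
\item Move $(1,3)$ to $(1,4)$, and call the result $\xi$. Then move $(1,2)$ to $(1,3)$.
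\item Shift the east bar down by one.
\item Move the top particle left to $(1,q+1)$ and down to $(1,q)$. Finish in $\cA$, by
\eqref{good}.
\end{enumerate}
In steps 2--4 the energy is $\Gamma$ while a bar is broken, and $\Gamma-U_2$ otherwise. So
$\omega$ is optimal and $\xi$ is a saddle. It has two particles in its top row and $p-1$
in its bottom row.

Let $\cZ$ consist of the configurations of $\omega$ from the entrance to the end of
step 2, together with the configurations $\sigma+(x,q+1)$ for $2\le x\le p+1$. All of them
contain $(1,2)$ and not $(1,4)$. The opposite holds for the saddles of $\omega$ after
$\xi$, so these have no neighbor in $\cZ$. It remains to check the hops from $\cZ$ that
end below $\Gamma$.
\begin{itemize}
\item While the new particle is free, the only such hop attaches it at $(p,q+1)$. Indeed,
no hop gains energy within $\sigma$, and the only particle of $\sigma$ that could reach
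the free one would lose three bonds.
\item The monotone elements of $\cZ$ have energy $\Gamma-U_2$. By Lemma \ref{hop} every hop
costs at least $U_2$, except for the sliding of a lone top particle, which stays in $\cZ$.
\item The configurations with a broken east bar are connected and row-convex. By
Lemma \ref{hop}, a hop that lowers the energy is vertical and closes the gap in that bar.
It leads to the first or the last configuration of step 2.
\end{itemize}
Lemma \ref{trap} gives $\xi\in\cG$. \qed

\subsection{Proof of (iii)}

Let $\cF$ be the union of the sets $\cF(R)$. Let $\cP$ be the set of configurations
$\sigma+z$ with $\sigma\in\cF$ monotone and $z$ free. Let $\cK$ be the set of connected
configurations with $pq+2$ particles, energy at most $\Gamma$, and box $(p+2)\times q$ or
$(p+1)\times(q+1)$. With $pq+2$ particles,
\begin{equation}\label{level}
H-\Gamma=U_2(c-p-2)+U_1(r-q-1).
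\end{equation}
Since $U_2<U_1<2U_2$, the saddles in $\cP\cup\cK$ have $(c,r)=(p+2,q+1)$. There is no
saddle in $\cF$, since by \eqref{inF} this would need $2U_2=\Delta$ and hence
$\theta_1=\theta_2$. So it suffices to prove $\cG\subseteq\cF\cup\cP\cup\cK$.

Let $\xi\in\cG$ and take $\omega$ as in Lemma \ref{crit}. Keep the part of $\omega$ from
its last entrance onwards, erase its loops, and stop at the first configuration that has a
neighbor in $\cA$. Call the result $\gamma$. Completed inside $\cM$ and $\cA$, it becomes
an optimal path with no new saddles, so $\xi\in\gamma$. By Theorem \ref{main}, $\gamma$
avoids $\cQ\subseteq\cM$.

The path $\gamma$ also avoids every {\it dead-end}, by which we mean a rectangle $R(p,q)$
together with a separate horizontal dimer. A dead-end has energy $\Gamma$. The only moves
from it that do not raise the energy take a particle of the dimer to a vertical side of
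the rectangle, and there is at most one such move. But each configuration of $\gamma$ has
two distinct neighbors of energy at most $\Gamma$.

The path $\gamma$ starts in $\cP$. Let $\eta\to\eta'$ be one of its steps, with
$\eta\in\cF\cup\cP\cup\cK$. We show that $\eta'$ is in this union too. Recall that $\eta$
has no neighbor in $\cA$.

\smallskip\noindent
{\bf Case 1: $\eta\in\cF$.} A hop stays in $\cF$, by Lemma \ref{F}(ii). A creation requires
$\eta$ to be monotone and leads to $\cP$.

\smallskip\noindent
{\bf Case 2: $\eta=\sigma+z\in\cP$, with $\sigma\in\cF(R)$.} A creation exceeds $\Gamma$,
and an annihilation leads to $\cF$. A hop of $z$ leads to $\cP$ or $\cK$, because
\eqref{good} excludes attachment inside $R$. Suppose that $u\in\sigma$ hops to $v$.

If $v\in R$, then $v$ is not adjacent to $z$, since otherwise $\sigma+v\in\cA$ would be a
neighbor of $\eta$. So $z$ stays free, and $\eta'\in\cP$ by \eqref{inF}. If $v\notin R$,
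then $\Gamma\ge H(\eta')\ge H(\sigma\setminus\{u\})+2\Delta-U_1$, which gives
$H(\sigma\setminus\{u\})\le E^*$. By Lemma \ref{F}(i) equality holds throughout and
$\eta'$ is a dead-end, which is excluded.

\smallskip\noindent
{\bf Case 3: $\eta\in\cK$.} Here $H(\eta)\ge\Gamma-U_1$, so the move is a hop. If $\eta'$ is
connected, it is in $\cK$ by Lemma \ref{hop}(i). Otherwise $\eta'$ has $c\ge p+1$, $r\ge q$
and $(c-1)(r-1)>pq$. With \eqref{level} this leaves
\[
(c,r)=(p+2,q+1)\qquad\text{or}\qquad(c,r)=(p+3,q).
\]
The bracket in \eqref{defect} is at most $q-1=r-2$ in the first case, and at most
$2q-p-3<r-2$ in the second. If $r_1,r_2\ge2$, it would be at least $c-2>r-2$. So we may
assume $r_2=1$, and the bracket equals $(c_2-1)(r-2)$. The value $c_2=2$ forces the first
case with equality, that is, a dead-end. Hence $c_2=1$, and $\eta'=\zeta+z$ with $z$ free.

The configuration $\zeta$ has $pq+1$ particles, and its numbers of runs are $(p+1,q)$ or
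$(p+2,q-1)$. Lowering either number by one makes their product at most $pq$. So $\zeta$ is
row- and column-convex, and it is connected by Lemma \ref{split}. In the first case we get
$\eta'\in\cP$.

In the second case $H(\eta')=\Gamma-U_1+U_2$, so Lemma \ref{fill} joins $\eta'$ to
$R(p+2,q-1)$ below $\Gamma$. The area of this rectangle is at least $pq+1$, and it differs
from $pq+1$ because $p\ne2q-3$. By Lemma \ref{ops} it can therefore be turned into
$R(p+1,q)$ at height at most
\[
E(p+2,q-1)+2U_1-1=\Gamma+pq+1-(p+2)(q-1)<\Gamma .
\]
Thus $\eta'\in\cA$ by Proposition \ref{ref}, which is excluded. This completes the
proof. \qed

\end{document}
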